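\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The strong maximum principle with a singular potential]{The strong maximum principle for the $p$-Laplacian with a singular potential}
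\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets on which the strong maximum principle can fail for the equation
\[
-\Delta_p u + V u^{p-1} = 0
\]
with a nonnegative potential $V \in L^q(\Omega)$, where $1 \le q \le N/p$. The zero sets of nontrivial nonnegative solutions are exactly the $G_\delta$ sets that are null for the $W^{1,p}$ capacity if $q = 1$, for the Bessel capacity $C_{p',\,q(p-1)}$ if $q > \max\{1, \frac{1}{p-1}\}$, and for the Hausdorff measure $\cH^{N-pq}$ in the remaining range. Zero sets of supersolutions are null in the same sense. For an arbitrary nonnegative Borel potential, we also give a necessary and sufficient condition for the strong maximum principle to hold at every point. All the results are valid for each operator of $p$-Laplace type with measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

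Fix a bounded domain $\Omega \subset \R^N$ and an exponent $1 < p \le N$, and consider a nonnegative function $u$ such that
\begin{equation}
\label{eq:model}
-\Delta_p u + V u^{p-1} \ge 0 \quad \text{in $\Omega$.}
\end{equation}
If $V \in L^q(\Omega)$ with $q > N/p$, then the Harnack inequalities that go back to Serrin~\cite{Serrin} and Trudinger~\cite{Trudinger67} show that $u$ is either identically zero or everywhere positive. Below this exponent the alternative is false: $u(x) = |x|^2$ satisfies \eqref{eq:model} with equality when $V$ is a suitable multiple of $|x|^{-p}$. The question is then how large the set $\{u = 0\}$ can be.

For $p = 2$ and $V \in L^1(\Omega)$, Ancona~\cite{Ancona} proved that this set has zero $W^{1,2}$ capacity; see also \cite{Trudinger78,BrezisPonce}. Brezis asked what happens for $1 < q \le N/2$. In the case of the Laplacian, Orsina and Ponce~\cite{OP16} showed that the zero set has zero $W^{2,q}$ capacity and that every compact set with this property occurs. Their proof uses linearity, through solutions of the Schr\"odinger equation with measure data. For $p \ne 2$, Kawohl, Lucia and Prashanth~\cite{KLP} obtained the analogue of Ancona's theorem, with the $W^{1,p}$ capacity. To our knowledge, the nonlinear form of Brezis's question has remained open for $1 < q \le N/p$. We answer it here.

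Nothing in the answer is specific to $\Delta_p$. We work with the equation
\begin{equation}
\label{eq:main}
-\Div A(x, \nabla u) + V u^{p-1} = 0 \quad \text{in $\Omega$,}
\end{equation}
where $A : \R^N \times \R^N \to \R^N$ is a Carath\'eodory function such that, for some $\alpha, \beta > 0$, almost every $x$, all $\xi \ne \zeta$ and all $\lambda \ne 0$,
\begin{equation}
\label{eq:structure}
\begin{gathered}
A(x,\xi) \cdot \xi \ge \alpha |\xi|^p, \qquad |A(x,\xi)| \le \beta |\xi|^{p-1}, \\
(A(x,\xi) - A(x,\zeta)) \cdot (\xi - \zeta) > 0, \qquad A(x, \lambda \xi) = |\lambda|^{p-2} \lambda A(x,\xi).
\end{gathered}
\end{equation}
We write $A(\nabla u)$ for $A(x, \nabla u)$. Unless more is stated,
\[
\boxed{\text{$V : \Omega \to [0, +\infty]$ is an arbitrary Borel function.}}
\]
Let $X$ be the space of functions $u \in W^{1,p}_\loc(\Omega) \cap L^\infty_\loc(\Omega)$ with $V|u|^p \in L^1_\loc(\Omega)$, where $\infty \cdot 0 = 0$. A \emph{supersolution} of \eqref{eq:main} is a nonnegative function $u \in X$ such that
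\begin{equation}
\label{eq:weak}
\int_\Omega A(\nabla u) \cdot \nabla \varphi \dd x + \int_\Omega V u^{p-1} \varphi \dd x \ge 0
\end{equation}
for every nonnegative $\varphi \in X$ with compact support. It is a \emph{solution} if equality always holds. For $V \in L^1_\loc(\Omega)$, these are the usual distributional notions. Local boundedness of $u$ and the sign of $V$ are not real restrictions on supersolutions; see Remark~\ref{rem:unbounded}. Since $u$ need not be continuous, we set
\[
\hat u(x) = \liminf_{r \to 0} \frac{1}{|B_r|} \int_{B_r(x)} u \dd y
\]
and call $\{x \in \Omega : \hat u(x) = 0\}$ the \emph{zero set} of $u$.

Denote by $C_{a,\rho}$ the Bessel capacity of order $a$ and integrability $\rho$, as in \cite{AH}, and let $p' = p/(p-1)$.

\begin{definition}
Let $1 \le q \le N/p$. A set $E \subset \R^N$ is \emph{$(p,q)$-negligible} if
\[
\begin{cases}
C_{1,p}(E) = 0 & \text{when $q = 1$,} \\
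C_{p',\,q(p-1)}(E) = 0 & \text{when $q > 1$ and $q(p-1) > 1$,} \\
\cH^{N-pq}(E) = 0 & \text{when $q > 1$ and $q(p-1) \le 1$.}
\end{cases}
\]
\end{definition}

Our first result is the strong maximum principle for potentials in $L^q$.

\begin{theorem}
\label{thm:smp}
Let $1 \le q \le N/p$ and $V \in L^q_\loc(\Omega)$. The zero set of every supersolution $u \not\equiv 0$ of \eqref{eq:main} is $(p,q)$-negligible.
\end{theorem}

For the Laplacian, this is the statement of \cite{Ancona,OP16}. The conclusion is optimal for each operator $A$, and the only other constraint on the zero set of a solution is topological:

\begin{theorem}
\label{thm:exact}
Let $1 \le q \le N/p$. A set $E \subset \Omega$ is the zero set of a solution $u \not\equiv 0$ of \eqref{eq:main}, for some nonnegative $V \in L^q(\Omega)$, if and only if $E$ is a $(p,q)$-negligible $G_\delta$ set.
\end{theorem}

For noncompact sets, Theorem~\ref{thm:exact} seems to be new even for the Laplacian. It parallels the description of the infinity sets of superharmonic functions due to Deny~\cite{Deny} and Choquet~\cite{Choquet}, and to Kilpel\"ainen~\cite{Kilpelainen} for $p \ne 2$.

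Scaling predicts the dimension $N - pq$, but not the class of null sets. Indeed, the capacities $C_{a,\rho}$ with $a\rho = pq$ have pairwise different null sets \cite[Section~5.5]{AH}. For $p \ne 2$ and $q > 1$, the right one is neither $C_{p,q}$ nor $C_{1,pq}$. The third range of exponents has no linear counterpart. For instance, if $q = N/p$, then only the empty set is negligible in that range, whereas points are negligible in the other two. Hence:

\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item for every nonnegative $V \in L^{N/p}(\Omega)$, all nontrivial supersolutions of \eqref{eq:main} have an empty zero set;
\item $p < N$ and $p \le N/(N-1)$.
\end{enumerate}
\end{corollary}

Both theorems come from a description of the zeros for one given potential. The Wolff potential of a nonnegative measure or function $\mu$, extended by zero outside its domain, is
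\[
\W_r \mu(x) = \int_0^r \biggl( \frac{\mu(B_t(x))}{t^{N-p}} \biggr)^{\frac{1}{p-1}} \frac{\mathrm{d}t}{t}.
\]
A set $T$ is \emph{thin} at $x$ if
\begin{equation}
\label{eq:thin}
\int_0^1 \biggl( \frac{\capa_p(T \cap B_t(x), B_{2t}(x))}{t^{N-p}} \biggr)^{\frac{1}{p-1}} \frac{\mathrm{d}t}{t} < \infty,
\end{equation}
where $\capa_p$ is the variational capacity of a condenser. The sets whose complement is thin at each of their points are the open sets of the \emph{fine topology}.

\begin{definition}
The \emph{exceptional set} $Z_V$ consists of the points $x \in \Omega$ such that
\[
\W_r (V \chi_{\Omega \setminus T})(x) = \infty
\]
for every $r > 0$ and every Borel set $T$ that is thin at $x$.
\end{definition}

This set does not depend on $A$.

\begin{theorem}
\label{thm:borel}
Let $u$ be a supersolution of \eqref{eq:main}.
\begin{enumerate}[(i)]
\item If $u$ is a solution, then $\hat u = 0$ on $Z_V$.
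\item On each connected component of $\Omega \setminus Z_V$ in the fine topology, either $\hat u = 0$ everywhere or $\hat u > 0$ everywhere.
\item If $V \in L^1_\loc(\Omega)$ and $u \not\equiv 0$, then $\hat u > 0$ on $\Omega \setminus Z_V$.
\end{enumerate}
\end{theorem}

Thus, for a locally integrable potential, all nontrivial solutions have the same zero set, whatever the operator. We also obtain a criterion for the strong maximum principle in its classical form.

\begin{corollary}
\label{cor:criterion}
Suppose that \eqref{eq:main} has at least one nontrivial supersolution. Then all nontrivial supersolutions have an empty zero set if and only if $Z_V = \emptyset$.
\end{corollary}

For the Laplacian, the idea of a zero set common to all solutions, together with a decomposition of its complement into components, is due to Orsina and Ponce~\cite{OP20}. Related descriptions through fine potential theory appear in the linear works \cite{BDM,Sturm,Klimsiak}. Assertion~(i) is close to the Wiener criterion for relaxed Dirichlet problems of Dal Maso and Mosco~\cite{DM}; see \cite{BT} for a nonlinear setting. The main point of Theorem~\ref{thm:borel} is the positivity at \emph{every} point in (ii) and (iii). With no Green function available, we derive it from the potential estimates of Kilpel\"ainen and Mal\'y~\cite{KM}.

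These estimates are recalled in Section~\ref{sec:potential} and used in Section~\ref{sec:positivity} to build a barrier at each point outside $Z_V$. Theorem~\ref{thm:borel} and Corollary~\ref{cor:criterion} follow in Section~\ref{sec:borel}. Section~\ref{sec:criteria} provides two ways of forcing a point into $Z_V$. Sections~\ref{sec:smp} and~\ref{sec:exact} contain the proofs of Theorems~\ref{thm:smp} and~\ref{thm:exact}.

\section{Potential estimates for $A$-superharmonic functions}
\label{sec:potential}

We only need superharmonic functions of locally finite energy. We therefore say that $w \in W^{1,p}_\loc(\omega)$ is \emph{$A$-superharmonic} in an open set $\omega$ if the distribution $-\Div A(\nabla w)$ is a nonnegative measure, called the Riesz measure of $w$. If $-w$ is $A$-superharmonic, then $w$ is \emph{$A$-subharmonic}. Put
\[
w_*(x) = \lim_{r \to 0} \essinf_{B_r(x)} w.
\]
Besides the solvability of the Dirichlet problem with data in $W^{-1,p'}$ and the weak comparison principle, we use the following facts. For the first two, see \cite[Chapters~3 and~7]{HKM}. The last two are Theorems~1.6 and~1.3 of \cite{KM}.

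\begin{enumerate}[(P1)]
\item If $w$ is $A$-superharmonic, then so is $\min\{w,c\}$ for $c \in \R$, and $w_*$ is a lower semicontinuous representative of $w$. If $w$ is also locally bounded, then every point is a Lebesgue point and $\hat w = w_*$.
\item The limit $w$ of a uniformly bounded nondecreasing sequence $(w_k)$ of $A$-superharmonic functions is $A$-superharmonic, and $\hat w_k \to \hat w$ everywhere.
\item If $w \ge 0$ is $A$-superharmonic in $B_{3r}(x)$ with Riesz measure $\mu$, then
\[
C^{-1} \W_r \mu(x) \le w_*(x) \le C \essinf_{B_r(x)} w + C \W_{2r} \mu(x),
\]
where $C = C(N,p,\alpha,\beta)$.
\item A set $T$ not containing $x$ is thin at $x$ if and only if there are a bounded $A$-superharmonic function $w$ in a ball $\omega$ centred at $x$ and a number $c > \hat w(x)$ such that $\hat w \ge c$ on $T \cap \omega$.
\end{enumerate}

Let $w$ be locally bounded and $A$-superharmonic, with Riesz measure $\mu$. By (P4), the sets $\{\hat w < c\}$ are finely open. By (P3), applied to $w$ plus a constant,
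\begin{equation}
\label{eq:finite}
\lim_{r \to 0} \W_r \mu(x) = 0 \quad \text{at every point $x$ of the domain of $w$.}
\end{equation}

We need a version of the upper bound in (P3) in terms of boundary data. For $g \in W^{1,p}(B_{3r}(x))$, set
\[
[g]_r = \biggl( \frac{1}{r^N} \int_{B_{3r}(x)} \bigl( |g|^p + r^p |\nabla g|^p \bigr) \dd y \biggr)^{1/p}.
\]

\begin{lemma}
\label{lem:pointwise}
Let $B = B_{3r}(x)$ and let $g \in W^{1,p}(B)$ be nonnegative. If $w \in g + W^{1,p}_0(B)$ is $A$-superharmonic with Riesz measure $\mu$, then
\[
w_*(x) \le C_0 \bigl( \W_{4r} \mu(x) + [g]_r \bigr),
\]
where $C_0 = C_0(N,p,\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\mu(B) < \infty$. By comparison, $w \ge 0$. Let $\tau = \essinf_{B_r(x)} w$ and $\varphi = \min\{(w-g)^+, \tau\}$. Since $\varphi \in W^{1,p}_0(B)$ and $0 \le \varphi \le \tau$,
\[
\int_{\{0 < w - g < \tau\}} A(\nabla w) \cdot (\nabla w - \nabla g) \dd y = \int_B A(\nabla w) \cdot \nabla \varphi \dd y \le \tau \mu(B).
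\]
From \eqref{eq:structure} and Young's inequality we get
\[
\int_B |\nabla \varphi|^p \dd y \le C \tau \mu(B) + C \int_B |\nabla g|^p \dd y.
\]
On $B_r(x)$ we have $\tau \le \varphi + g$. The Poincar\'e inequality for $\varphi$ then gives $\tau^p \le C \tau r^{p-N} \mu(B) + C [g]_r^p$. Hence
\[
\tau \le C \bigl( r^{p-N} \mu(B) \bigr)^{\frac{1}{p-1}} + C [g]_r \le C \W_{4r} \mu(x) + C [g]_r,
\]
and (P3) completes the proof.
\end{proof}

\section{Positivity outside the exceptional set $Z_V$}
\label{sec:positivity}

The following local alternative is the core of Theorem~\ref{thm:borel}. Densities are taken with respect to Lebesgue measure.

\begin{proposition}
\label{prop:alternative}
Let $u$ be a supersolution of \eqref{eq:main} and let $x \in \Omega \setminus Z_V$. There is a finely open set $G \subset \Omega$ containing $x$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $\{u = 0\}$ has density one at every point of $G$;
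\item $\{u > 0\}$ has density one at every point of $G$, and $\hat u(x) > 0$.
\end{enumerate}
\end{proposition}

To separate $\{u = 0\}$ from $\{u > 0\}$, we use a logarithmic estimate, as in \cite{Trudinger78,BrezisPonce}. For $0 < \delta < 1/e$ and $t \ge 0$, let
\[
\theta_\delta(t) = \min \biggl\{ 1, \frac{\log(1 + t/\delta)}{\log(1/\delta)} \biggr\}.
\]
Then $0 \le \theta_\delta(t) \le t/\delta$, and $\theta_\delta(t) \to 1$ as $\delta \to 0$ for every $t > 0$.

\begin{lemma}
\label{lem:log}
If $u$ is a supersolution of \eqref{eq:main} and $\phi \in X$ is nonnegative with compact support, then $\phi \nabla \theta_\delta(u) \to 0$ in $L^p(\Omega)$ as $\delta \to 0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
The function $\phi^p (u + \delta)^{1-p}$ is bounded by a multiple of $\phi$ and is admissible in \eqref{eq:weak}. With $D_\delta = \phi |\nabla u| / (u + \delta)$, we obtain
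\[
(p-1) \alpha \int_\Omega D_\delta^p \dd x \le p \beta \int_\Omega D_\delta^{p-1} |\nabla \phi| \dd x + \int_\Omega V \phi^p \dd x.
\]
Thus $D_\delta$ is bounded in $L^p(\Omega)$ independently of $\delta$. The lemma follows because $\phi |\nabla \theta_\delta(u)| \le D_\delta / \log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alternative}]
\emph{Step 1: a subharmonic cut-off.}
Since $x \notin Z_V$, there is a Borel set $T$, thin at $x$, such that $U = V \chi_{\Omega \setminus T}$ satisfies
\begin{equation}
\label{eq:U}
\lim_{r \to 0} \W_r U(x) = 0.
\end{equation}
We may assume that $x \notin T$. Take $w$, $c$ and $\omega$ from (P4), with $\omega \Subset \Omega$ so small that $U \in L^1(\omega)$, and let $\eta = (c - w)^+$. This function is bounded and $A$-subharmonic in $\omega$, and
\[
\hat\eta(x) > 0, \qquad V = U \quad \text{almost everywhere on $\{\eta > 0\}$.}
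\]
Hence $\phi \eta \in X$ for every $\phi \in C_c^\infty(\omega)$. Set $\eta_0 = \eta \chi_{\{u = 0\}}$ and $\eta_1 = \eta \chi_{\{u > 0\}}$. By Lemma~\ref{lem:log} and dominated convergence,
\begin{equation}
\label{eq:eta1}
\eta \, \theta_\delta(u) \to \eta_1 \quad \text{in $W^{1,p}_\loc(\omega)$ as $\delta \to 0$.}
\end{equation}
In particular, $\eta_0$ and $\eta_1$ belong to $W^{1,p}_\loc(\omega)$, and $\nabla \eta_i = \chi_{\{\eta_i > 0\}} \nabla \eta$.

Both functions are $A$-subharmonic. Indeed, given a nonnegative $\phi \in C_c^\infty(\omega)$, test the inequality for $\eta$ with $\phi \min\{\eta_i / \varepsilon, 1\}$. After dropping a nonnegative term, we get
\[
\int_\omega A(\nabla \eta_i) \cdot \nabla \phi \, \min\{\eta_i / \varepsilon, 1\} \dd y \le 0,
\]
and we let $\varepsilon \to 0$.

By (P1), $\hat\eta_0(x) + \hat\eta_1(x) = \hat\eta(x) > 0$. Choose $i$ with $\hat\eta_i(x) > 0$ and let $G = \{\hat\eta_i > 0\}$. This set is finely open. As all its points are Lebesgue points of $\eta_i$, the set $\{\eta_i > 0\}$ has density one at each of them. If $i = 0$, we have (a). If $i = 1$, it remains to show that $\hat u(x) > 0$.

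\smallskip
\emph{Step 2: the barrier.}
Multiplying $\eta$ by a constant, we assume that $\hat\eta_1(x) = 1/2$. By (P1), the numbers $M_r = \esssup_{B_{3r}(x)} \eta_1$ decrease to $1/2$ as $r \to 0$. Let $\nu$ be the Riesz measure of $-\eta_1$. We test the equation of $-\eta_1$ with $\phi^p (M_{2r} - \eta_1)$, where $\phi$ is a standard cut-off between $B_{3r}(x)$ and $B_{6r}(x)$. For small $r$ this gives
\[
r^{p-N} \int_{B_{3r}(x)} |\nabla \eta_1|^p \dd y \le C r^{p-N} \nu(B_{6r}(x)) + \frac{C}{r^N} \int_{B_{6r}(x)} (M_{2r} - \eta_1)^p \dd y.
\]
The first term on the right is at most $C (\W_{7r} \nu(x))^{p-1}$ and tends to zero by \eqref{eq:finite}. So does the second, because $x$ is a Lebesgue point of the bounded function $\eta_1$. Therefore $[M_r - \eta_1]_r \to 0$.

Using also \eqref{eq:U}, we fix $r$ such that $B_{7r}(x) \subset \omega$, $M := M_r \le 1$ and
\[
C_0 \bigl( \W_{4r} (\nu + U)(x) + [M - \eta_1]_r \bigr) < \frac14.
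\]
By \eqref{eq:eta1}, we can then fix $\delta$ such that this inequality still holds with
\[
g = M - \eta \, \theta_\delta(u) = M - \eta_1 \theta_\delta(u)
\]
in place of $M - \eta_1$. Note that $g \ge M - \eta_1 \ge 0$ on $B = B_{3r}(x)$.

Let $U_k = \min\{U,k\}$. Since $\nu = \Div A(\nabla \eta_1)$ belongs to $W^{-1,p'}(B)$, there is $w_k \in g + W^{1,p}_0(B)$ such that
\[
-\Div A(\nabla w_k) = \nu + U_k \quad \text{in $B$.}
\]
By comparison, $M - \eta_1 \le w_k \le w_{k+1}$. By Lemma~\ref{lem:pointwise}, $(w_k)_*(x) \le 1/4$. It follows from (P1) and (P2) that $z = \lim_k \min\{w_k, 1\}$ has a Lebesgue point at $x$, with
\begin{equation}
\label{eq:z}
\hat z(x) \le \frac14.
\end{equation}

\smallskip
\emph{Step 3: comparison with $u$.}
The function $v = u/\delta$ is a supersolution. Since $\eta_1 \le 1$ on $B$, we have $v \ge \eta_1 \theta_\delta(u) = M - g$ there. Hence $\varphi_k = (M - w_k - v)^+$ satisfies
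\[
\varphi_k \le (g - w_k)^+ \quad \text{and} \quad \varphi_k \le \eta_1 \le 1 \quad \text{on $B$.}
\]
The first inequality shows that $\varphi_k \in W^{1,p}_0(B)$. The second shows that its extension by zero belongs to $X$. On $\{\varphi_k > 0\}$ we have $V = U$ and $v < M \le 1$, so that
\[
\int_B A(\nabla v) \cdot \nabla \varphi_k \dd y \ge - \int_B U \varphi_k \dd y.
\]
On the same set, $\nabla v + \nabla \varphi_k = -\nabla w_k$. As $A$ is odd and $\nu \ge 0$,
\[
\int_B A(\nabla v + \nabla \varphi_k) \cdot \nabla \varphi_k \dd y \le - \int_B U_k \varphi_k \dd y.
\]
Therefore the nonnegative functions $e_k = (A(\nabla v + \nabla \varphi_k) - A(\nabla v)) \cdot \nabla \varphi_k$ satisfy
\[
\int_B e_k \dd y \le \int_B (U - U_k) \dd y \to 0.
\]
Pass to a subsequence along which $e_k \to 0$ almost everywhere. By \eqref{eq:structure},
\[
|\nabla \varphi_k|^p \le C \bigl( e_k + |\nabla v|^p \bigr).
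\]
Thus $(\nabla \varphi_k(y))$ is bounded for almost every $y$, and strict monotonicity leaves $0$ as its only cluster point. The same bound and Vitali's theorem give $\varphi_k \to 0$ in $W^{1,p}_0(B)$. Since $M \le 1$, we conclude that $v \ge M - z$ almost everywhere on $B$. By \eqref{eq:z} and $M \ge 1/2$, we have $\hat u(x) \ge \delta/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:borel}}
\label{sec:borel}

Assertion (i) is contained in the next statement.

\begin{proposition}
\label{prop:vanishing}
Every solution $u$ of \eqref{eq:main} is $A$-subharmonic. Moreover, $\hat u$ is upper semicontinuous and vanishes on $Z_V$.
\end{proposition}

\begin{proof}
Let $\phi \in C_c^\infty(\Omega)$ be nonnegative. Testing with $\phi \min\{u/\varepsilon, 1\} \in X$ and dropping a nonnegative term, we get
\[
\int_\Omega \bigl( A(\nabla u) \cdot \nabla \phi + V u^{p-1} \phi \bigr) \min\{u/\varepsilon, 1\} \dd x \le 0.
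\]
Letting $\varepsilon \to 0$ shows that $-u$ is $A$-superharmonic, with Riesz measure $\nu \ge V u^{p-1}$. Upper semicontinuity follows from (P1). If $\hat u(x) > 0$, then the Borel set $T = \{\hat u \le \hat u(x)/2\}$ is thin at $x$ by (P4), and $V \chi_{\Omega \setminus T}$ is bounded by a multiple of $\nu$. By \eqref{eq:finite}, $x \notin Z_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Let $D_0$ and $D_1$ be the sets of points of $\Omega \setminus Z_V$ at which $\{u > 0\}$ has density zero and one, respectively. By Proposition~\ref{prop:alternative}, they form a partition of $\Omega \setminus Z_V$ into two relatively finely open sets, and $\hat u > 0$ on $D_1$. Since $u$ is locally bounded, $\hat u = 0$ on $D_0$. This proves (ii).

If $V \in L^1_\loc(\Omega)$, then Lemma~\ref{lem:log} applies to every nonnegative $\phi \in C_c^\infty(\Omega)$. Hence
\begin{equation}
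\label{eq:theta}
\theta_\delta(u) \to \chi_{\{u > 0\}} \quad \text{and} \quad \nabla \theta_\delta(u) \to 0 \quad \text{in $L^p_\loc(\Omega)$.}
\end{equation}
As $\Omega$ is connected, $\chi_{\{u > 0\}}$ is constant. For $u \not\equiv 0$, we thus have $u > 0$ almost everywhere and $D_0 = \emptyset$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
($\Leftarrow$). Let $Z_V = \emptyset$ and let $u \not\equiv 0$ be a supersolution. With the notation above, $\Omega = D_0 \cup D_1$, and $D_1 \ne \emptyset$ by the Lebesgue density theorem. Suppose that $D_0 \ne \emptyset$. Sliding a small cube along a path from $D_0$ to $D_1$, we find a closed cube in $\Omega$ of which $\{u > 0\}$ occupies exactly one half. Among its $2^N$ dyadic children, this proportion is at least $1/2$ in one and at most $1/2$ in one. Sliding between them gives a subcube of half the size with proportion exactly $1/2$. Iterating, we obtain a point of $\Omega$ where $\{u > 0\}$ has neither density zero nor density one. This contradiction shows that $\Omega = D_1$.

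($\Rightarrow$). Let $x \in Z_V$. Cutting off a nontrivial supersolution, we find a ball $\omega \subset \Omega$ centred at $x$ and a nonnegative compactly supported $\varphi \in X$ with $\int_{\Omega \setminus \omega} \varphi > 0$. By the Browder--Minty theorem, the equation
\[
-\Div A(\nabla u) + V |u|^{p-2} u = \chi_{\Omega \setminus \omega}
\]
has a weak solution in the reflexive space $W^{1,p}_0(\Omega) \cap L^p(\Omega; V \mathrm{d}x)$. This function is nonnegative, and it is bounded by Stampacchia's truncation argument. Testing with $\varphi$ shows that $u \not\equiv 0$. It is a supersolution of \eqref{eq:main} in $\Omega$ and a solution in $\omega$. Proposition~\ref{prop:vanishing}, applied in $\omega$, gives $\hat u(x) = 0$.
\end{proof}

\begin{remark}
\label{rem:unbounded}
Let $V \in L^1_\loc(\Omega)$ have any sign, and let $u \in W^{1,p}_\loc(\Omega)$ be a nonnegative distributional supersolution with $V u^{p-1} \in L^1_\loc(\Omega)$. Testing with $\phi \min\{(1-u)^+/\varepsilon, 1\}$ and letting $\varepsilon \to 0$, one sees that $\min\{u,1\}$ is a supersolution in our sense for the potential $V^+$. Its zero set contains that of $u$. Hence Theorem~\ref{thm:smp} applies to $u$ as soon as $V^+ \in L^q_\loc(\Omega)$.
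\end{remark}

\section{Two sufficient conditions for membership in $Z_V$}
\label{sec:criteria}

It is clear from the definition that
\begin{equation}
\label{eq:local}
\text{if $x \in Z_{V_1}$ and $V_1 \le C V_2$ near $x$, then $x \in Z_{V_2}$.}
\end{equation}
To show that $x \in Z_V$, one has to check that the divergence of the Wolff potential survives the removal of any thin set. The first condition below will serve for $q > 1$.

\begin{proposition}
\label{prop:inf}
Let $x \in \Omega$. If, for every small $r > 0$,
\[
\int_0^r t^{p'} \Bigl( \inf_{B_t(x)} V \Bigr)^{\frac{1}{p-1}} \frac{\mathrm{d}t}{t} = \infty,
\]
then $x \in Z_V$.
\end{proposition}

\begin{proof}
Let $T$ be a Borel set that is thin at $x$. The Poincar\'e inequality gives
\[
|T \cap B_t(x)| \le C t^p \capa_p(T \cap B_t(x), B_{2t}(x)).
\]
Since the left-hand side is nondecreasing in $t$, condition \eqref{eq:thin} implies that $T$ has density zero at $x$. For small $t$, we thus have $\int_{B_t(x) \setminus T} V \ge \frac12 |B_t| \inf_{B_t(x)} V$, and the conclusion follows.
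\end{proof}

The second condition is expressed through the equation. Given a nonnegative $U \in L^1(\Omega)$, let $Y = W^{1,p}_0(\Omega) \cap L^p(\Omega; U \mathrm{d}x)$. The Browder--Minty theorem provides $h_U \in 1 + Y$ such that
\begin{equation}
\label{eq:hU}
\int_\Omega A(\nabla h_U) \cdot \nabla \varphi \dd x + \int_\Omega U |h_U|^{p-2} h_U \varphi \dd x = 0 \quad \text{for every $\varphi \in Y$.}
\end{equation}
Testing with $h_U^-$ and $(h_U - 1)^+$ gives $0 \le h_U \le 1$. As $1 \notin W^{1,p}_0(\Omega)$, the function $h_U$ is a nontrivial solution of \eqref{eq:main} with potential $U$. We set
\[
f_U = U h_U^{p-1}.
\]
Then $0 \le f_U \le U$, and $f_U$ is the Riesz measure of the bounded $A$-superharmonic function $1 - h_U$.

\begin{proposition}
\label{prop:sum}
Let $(U_k)$ be a sequence of nonnegative functions in $L^1(\Omega)$ such that $V = \sum_k f_{U_k}$ belongs to $L^1(\Omega)$. If $x \in \Omega$ and $\hat h_{U_k}(x) \le 1/2$ for infinitely many $k$, then $x \in Z_V$.
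\end{proposition}

The reason is that $f_U$ cannot concentrate on a set of small capacity.

\begin{lemma}
\label{lem:trace}
There is $C = C(p,\alpha,\beta)$ such that, for every nonnegative $U \in L^1(\Omega)$ and every bounded $\phi \in W^{1,p}_0(\Omega)$,
\[
\int_\Omega |\phi|^p f_U \dd x \le C \int_\Omega |\nabla \phi|^p \dd x.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Taking $\varphi = |\phi|^p (1 + h_U)$ in \eqref{eq:hU}, we get
\[
\alpha \int_\Omega |\phi \nabla h_U|^p \dd x + \int_\Omega |\phi|^p f_U \dd x \le 2 p \beta \int_\Omega |\phi \nabla h_U|^{p-1} |\nabla \phi| \dd x.
\]
It remains to apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Write $w_k = 1 - h_{U_k}$ and $f_k = f_{U_k}$. Testing \eqref{eq:hU} with $w_k$ gives
\[
\alpha \int_\Omega |\nabla w_k|^p \dd y \le \int_\Omega f_k \dd y \to 0.
\]
Hence $\essinf_{B_r(x)} w_k \to 0$ whenever $B_{4r}(x) \subset \Omega$. Since $\hat w_k(x) \ge 1/2$ infinitely often, (P3) yields
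\begin{equation}
\label{eq:lower}
\limsup_{k \to \infty} \W_{2r} f_k(x) \ge c
\end{equation}
for all such $r$, with $c > 0$ independent of $r$.

Let $T$ be a Borel set that is thin at $x$. By Lemma~\ref{lem:trace} and inner regularity, for $t \le 2r$ we have
\[
\int_{T \cap B_t(x)} f_k \dd y \le C \capa_p(T \cap B_t(x), B_{2t}(x)).
\]
Since $f_k \le V$, it follows that
\[
\W_{2r} f_k(x) \le C \W_{2r} (V \chi_{\Omega \setminus T})(x) + C \int_0^{2r} \biggl( \frac{\capa_p(T \cap B_t(x), B_{2t}(x))}{t^{N-p}} \biggr)^{\frac{1}{p-1}} \frac{\mathrm{d}t}{t}.
\]
The right-hand side does not depend on $k$. If its first term were finite for some $r$, both terms would tend to zero with $r$, contrary to \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:smp}}
\label{sec:smp}

By Theorem~\ref{thm:borel}(iii), it is enough to show that $Z_V$ is $(p,q)$-negligible. Countable unions of negligible sets are negligible. In view of \eqref{eq:local}, we may therefore assume that $V \in L^q(\Omega)$, and Theorem~\ref{thm:smp} reduces to

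\begin{proposition}
\label{prop:negligible}
If $1 \le q \le N/p$ and $V \in L^q(\Omega)$, then $Z_V$ is $(p,q)$-negligible.
\end{proposition}

Let $G_a$ be the Bessel kernel, with $0 < a < N$, and let $\rho > 1$. By \cite[Section~2.3]{AH}, we have $C_{a,\rho}(E) = 0$ if and only if $G_a * F = \infty$ on $E$ for some nonnegative $F \in L^\rho(\R^N)$. As $G_a$ is comparable to $|x|^{a-N}$ near the origin and decays exponentially,
\begin{equation}
\label{eq:bessel}
G_a * F(x) = \infty \quad \text{if and only if} \quad \int_0^1 \frac{t^a}{|B_t|} \int_{B_t(x)} F \dd y \, \frac{\mathrm{d}t}{t} = \infty.
\end{equation}
We denote by $\cM$ the uncentred Hardy--Littlewood maximal operator over open balls. The passage from nonlinear to linear potentials by means of $\cM$, and the appearance of Hausdorff measure for exponents at most one, are familiar from the theory of Triebel--Lizorkin spaces; see Jawerth, P\'erez and Welland~\cite{JPW} and Netrusov~\cite{Netrusov}. We give a direct argument.

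\begin{proof}[Proof of Proposition~\ref{prop:negligible}]
Suppose first that $q = 1$, and let $h = h_V$. By Proposition~\ref{prop:vanishing}, for each $\delta$ we have $\theta_\delta(h) \le 1/2$ almost everywhere in some neighbourhood of $Z_V$. Let $\omega \Subset \Omega$ be open and let $\phi \in C_c^\infty(\Omega)$ equal $2$ on $\omega$. Then $\phi (1 - \theta_\delta(h)) \ge 1$ in a neighbourhood of $Z_V \cap \omega$. Since $h > 0$ almost everywhere, these functions tend to zero in $W^{1,p}(\R^N)$ by \eqref{eq:theta}. Hence $C_{1,p}(Z_V \cap \omega) = 0$.

Now let $q > 1$ and $\rho = q(p-1)$, so that $p' \rho = pq \le N$. Taking $T = \emptyset$ in the definition, we see that $Z_V$ is contained in the Borel set $S = \{\W_1 V = \infty\}$. By the maximal theorem, the lower semicontinuous function $F = (\cM V)^{1/(p-1)}$ satisfies $\int_{\R^N} F^\rho < \infty$. The average of $V$ over a ball is at most the infimum of $\cM V$ on that ball. Thus
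\begin{equation}
\label{eq:wolff_F}
\W_1 V(x) \le C \int_0^1 t^{p'} \inf_{B_t(x)} F \, \frac{\mathrm{d}t}{t}.
\end{equation}
If $\rho > 1$, then $p' < N$, and \eqref{eq:bessel} gives $G_{p'} * F = \infty$ on $S$. Hence $C_{p',\rho}(S) = 0$.

Finally, let $\rho \le 1$ and suppose that $\cH^{N-pq}(S) > 0$. By Frostman's lemma \cite[Theorem~8.8]{Mattila}, the set $S$ carries a nonzero measure $\sigma$ with $\sigma(B_t(y)) \le t^{N-pq}$ for all balls. When $N = pq$, a Dirac mass will do. For $i \in \mathbb{Z}$, let $O_i = \{F > 2^i\}$, which is an open set of finite measure, and let $d_i$ be the distance to $\R^N \setminus O_i$. If $2^i < \inf_{B_t(x)} F$, then $t \le d_i(x)$. So \eqref{eq:wolff_F} gives $\W_1 V \le C \sum_i 2^i d_i^{p'}$ and, as $\rho \le 1$,
\[
(\W_1 V)^\rho \le C \sum_{i \in \mathbb{Z}} 2^{i\rho} d_i^{pq}.
\]
If $|x - y| < d_i(x)/2$, then $d_i(x)/2 < d_i(y) < 3 d_i(x)/2$. By Fubini's theorem,
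\begin{align*}
\int d_i^{pq} \dd \sigma
&= C \int_{O_i} \int_{B_{d_i(x)/2}(x)} d_i(x)^{pq-N} \dd y \dd \sigma(x) \\
&\le C \int_{O_i} d_i(y)^{pq-N} \sigma \bigl( B_{d_i(y)}(y) \bigr) \dd y \le C |O_i|.
\end{align*}
Therefore
\[
\int (\W_1 V)^\rho \dd \sigma \le C \sum_{i \in \mathbb{Z}} 2^{i\rho} |O_i| \le C \int_{\R^N} F^\rho \dd y < \infty.
\]
This is impossible, since $\W_1 V = \infty$ on $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:exact}

We first find a potential whose exceptional set contains $E$, and then decrease it until no other point is left.

\begin{proposition}
\label{prop:contain}
Let $1 \le q \le N/p$. Every $(p,q)$-negligible set $E \subset \Omega$ is contained in $Z_V$ for some nonnegative $V \in L^q(\Omega)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $q > 1$ and $q(p-1) > 1$.}
Take a nonnegative $F \in L^{q(p-1)}(\R^N)$ with $G_{p'} * F = \infty$ on $E$. By the maximal theorem, $V = (\cM F)^{p-1}$ belongs to $L^q(\Omega)$. Moreover,
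\[
\Bigl( \inf_{B_t(x)} V \Bigr)^{\frac{1}{p-1}} \ge \frac{1}{|B_t|} \int_{B_t(x)} F \dd y.
\]
As $F$ is locally integrable, the integral in \eqref{eq:bessel} can only diverge at $t = 0$. Proposition~\ref{prop:inf} gives $E \subset Z_V$.

\smallskip
\emph{Case 2: $q > 1$ and $q(p-1) \le 1$.}
If $N = pq$, then $E$ is empty. Otherwise, there are balls $B_{r_i}(x_i)$ with $\sum_i r_i^{N-pq} < \infty$ such that each point of $E$ lies in balls of this family with arbitrarily small radii. The function
\[
V = \sup_i \, r_i^{-p} \chi_{B_{3r_i}(x_i)}
\]
belongs to $L^q(\Omega)$. If $x \in B_{r_i}(x_i)$ and $r_i$ is small, then the interval $(r_i, 2r_i)$ contributes at least $\log 2$ to the integral in Proposition~\ref{prop:inf}. Hence $E \subset Z_V$.

\smallskip
\emph{Case 3: $q = 1$.}
By \eqref{eq:local}, the conclusion passes to countable unions: one adds the potentials with small positive coefficients. We may thus assume that $\overline E \subset \omega \Subset \Omega$ with $\omega$ open. Fix $\phi \in C_c^\infty(\Omega)$ equal to $1$ on $\omega$.

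Take a nonnegative $F \in L^p(\R^N)$ with $G_1 * F = \infty$ on $E$. By successive truncations, write $F = \sum_{k \ge 1} F_k$, where each $F_k$ is nonnegative, bounded and compactly supported, and $\|F_k\|_{L^p} \le C 4^{-k}$. The functions $\psi_k = 2^k G_1 * F_k$ are continuous and satisfy $\|\psi_k\|_{W^{1,p}} \le C 2^{-k}$. Since $\sum_k 2^{-k} \psi_k = \infty$ on $E$, each point of $E$ belongs to infinitely many of the compact sets
\[
K_k = \overline E \cap \{\psi_k \ge 2\}.
\]
The open set $O_k = \omega \cap \{\psi_k > 1\}$ contains $K_k$. For $U = \lambda \chi_{O_k}$ with $\lambda > 0$, Lemma~\ref{lem:trace} applied to $\phi \psi_k$ gives
\[
\lambda \int_{O_k} h_U^p \dd x \le \int_\Omega f_U \dd x \le C 2^{-kp},
\]
with $C$ independent of $k$ and $\lambda$. Thus $h_U \to 0$ in $L^p(O_k)$ as $\lambda \to \infty$. The supremum of a nonnegative $A$-subharmonic function on a ball is controlled by its $L^p$ mean on the double ball \cite[Chapter~3]{HKM}. We can therefore choose $U_k = \lambda_k \chi_{O_k}$ such that $\hat h_{U_k} \le 1/2$ on $K_k$. Then $V = \sum_k f_{U_k}$ is integrable, and $E \subset Z_V$ by Proposition~\ref{prop:sum}.
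\end{proof}

\begin{proposition}
\label{prop:trim}
Let $V_0 \in L^1(\Omega)$ be nonnegative and let $E \subset Z_{V_0}$ be a $G_\delta$ set. Then $E = Z_V$ for some $V$ with $0 \le V \le V_0$.
\end{proposition}

\begin{proof}
Write $E = \bigcap_{k \ge 1} O_k$, where $(O_k)$ is a nonincreasing sequence of open subsets of $\Omega$. For each $k$, cover $O_k$ by balls $B_{k,i}$, $i \ge 1$, of radii $r_{k,i} \le 1$, whose doubles are contained in $O_k$. Define
\[
U_k = \sum_{i \ge 1} 2^{-k-i} r_{k,i}^N \, V_0 \, \chi_{B_{k,i}} \quad \text{and} \quad V = \sum_{k \ge 1} f_{U_k}.
\]
We have $f_{U_k} \le U_k \le 2^{-k} V_0$, and so $V \le V_0$.

By \eqref{eq:local}, $E \subset Z_{U_k}$ for every $k$. Hence $\hat h_{U_k} = 0$ on $E$ by Proposition~\ref{prop:vanishing}, and Proposition~\ref{prop:sum} gives $E \subset Z_V$.

Conversely, let $y \in \Omega \setminus E$ and choose $j$ such that $y \notin O_k$ for $k > j$. For these $k$, the ball $B_t(y)$ meets $B_{k,i}$ only if $t > r_{k,i}$. Thus
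\[
\sum_{k > j} \int_{B_t(y)} f_{U_k} \dd x \le t^N \|V_0\|_{L^1(\Omega)} \quad \text{for every $t > 0$,}
\]
and $\sum_{k > j} f_{U_k}$ has a finite Wolff potential at $y$. For small radii, so does each of $f_{U_1}, \dots, f_{U_j}$, by \eqref{eq:finite}. Therefore $\W_r V(y) < \infty$ for small $r$, and $y \notin Z_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
($\Rightarrow$). The zero set of a nontrivial solution $u$ is $(p,q)$-negligible by Theorem~\ref{thm:smp}. It is the intersection of the sets $\{\hat u < 1/k\}$, which are open by Proposition~\ref{prop:vanishing}.

($\Leftarrow$). Propositions~\ref{prop:contain} and~\ref{prop:trim} provide a nonnegative $V \in L^q(\Omega)$ with $Z_V = E$. By assertions (i) and (iii) of Theorem~\ref{thm:borel}, the zero set of the nontrivial solution $h_V$ is $E$.
\end{proof}

\begin{remark}
The argument is not tied to Lebesgue spaces. For every nonnegative $V \in L^1(\Omega)$, Proposition~\ref{prop:inf} gives
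\[
Z_V \subset \{x \in \Omega : \W_1 V(x) = \infty\} \subset Z_{\cM V}.
\]
Consider a class of nonnegative integrable potentials that is preserved by $\cM$ and by passing to smaller functions, such as the positive cone of a Lorentz space $L^{q,s}(\Omega)$ with $q > 1$. By Theorem~\ref{thm:borel} and Proposition~\ref{prop:trim}, the zero sets of nontrivial solutions with potential in this class are exactly the $G_\delta$ subsets of $\Omega$ on which $\W_1 V = \infty$ for some $V$ in the class.
\end{remark}

\end{document}
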